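\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ps}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ob}{\mathcal{O}_N}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\bX}{\overline{X}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{(A\arabic{assumption})}
\theoremstyle{definition}
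\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\bf Gibbs principle with infinitely many equality constraints: sharp threshold and breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We condition $N$ mean-field diffusions on the event that some observables of their empirical measure vanish at every time, up to a tolerance $\eps_N\to0$. The Gibbs principle predicts that the conditioned system minimises entropy under the constraints. We prove that this is true when $N\eps_N\to\infty$, and that it is false in general otherwise. For $\eps_N$ of order $1/N$, a conditional large deviation principle (LDP) holds with a new rate function, the sum of the entropy and of a principal Dirichlet eigenvalue. For smaller tolerances, the system minimises this eigenvalue alone. Independent particles under linear constraints can then condense on finitely many points, break a symmetry, and fail to be chaotic. We also show that the Gibbs principle is restored for every sequence $\eps_N\to0$ when the tolerance is measured intrinsically, for instance in Wasserstein distance. For independent particles and one linear observable, these results determine exactly when the principle holds.
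\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $X^1,\ldots,X^N$ be diffusion processes on $[0,T]$, independent or in mean-field interaction, and let
\[ \pi^N:=\frac1N\sum_{i=1}^N\delta_{X^i}\in\ps(E),\qquad E:=C([0,T],\R^d). \]
The law of $\pi^N$ satisfies a LDP whose rate function $\I$ is a relative entropy \cite{DG87,BDF12,Fis14}. Suppose that a macroscopic quantity $\Psi_t(\pi^N_t)\in\R^m$ is monitored, and found to vanish at every time. According to the \emph{Gibbs conditioning principle}, a typical particle should then follow the law
\begin{equation}\label{eq:gibbs}
\bmu=\operatorname{argmin}_{\A}\I,\qquad \A:=\{\mu,\ \forall t\in[0,T],\ \Psi_t(\mu_t)=0\}.
\end{equation}
We refer to \cite{Csi75,Csi84,SZ91,DZ10} for the classical theory. Minimisation problems with infinitely many constraints were studied by Chaintron, Conforti and Reygner \cite{CCR24}, and further in \cite{CC24}. The optimality conditions of \cite{CCR24} allow for both equalities and inequalities. However, the conditional LDP there, which is what relates minimisers to particles, only concerns inequalities.

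The difficulty with equalities is that the observation has probability zero. It has to be replaced by an event such as
\begin{equation}\label{eq:obs}
\Ob:=\{\forall t\in[0,T],\ \Psi_t(\pi^N_t)\in\eps_NK\},
\end{equation}
where $K$ is a neighbourhood of $0$ and $\eps_N\to0$ is the precision of the measurement. For finitely many smooth constraints, the precision is irrelevant, since even exact conditioning leads to the entropy minimiser \cite{DF88}. For infinitely many constraints, the problem was addressed by Cattiaux and Gozlan \cite{CG07}. They obtained the Gibbs principle for $\eps_N\geq C/\sqrt N$, for moment constraints with values in a Banach space of type $2$, and they raised the question of the optimal order, reaching $C/N$ for a single real constraint.

In this article we find the optimal order for \eqref{eq:obs}, and we describe what happens beyond it. The mechanism is the following. The process $\Psi_t(\pi^N_t)$ has quadratic variation $N^{-1}Q_t(\pi^N_t)\dd t$, for an explicit matrix $Q_t(\mu)$. Confining it in $\eps_NK$ costs $\Lambda(Q_t)/(N\eps_N^2)$ per unit of time, $\Lambda(Q)$ being the principal Dirichlet eigenvalue of $-\frac12Q:\nabla^2$ in $K$. The particles can reduce this cost by changing their macroscopic state, for an entropic price of order $N$. The two effects balance when $\eps_N$ is of order $1/N$. We prove the following results.
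\begin{itemize}
\item If $(N\eps_N)^{-2}\to\gamma\in[0,\infty)$, a conditional LDP holds on $\A$, with rate function $\I+\gamma\int_0^T\Lambda(Q_t)\dd t$ up to a constant (Theorem \ref{thm:LDP}).
\item If $N\eps_N\to0$, the conditioned system minimises $\int_0^T\Lambda(Q_t)\dd t$, regardless of entropy (Theorem \ref{thm:cond}).
\item If $Q$ is constant on the constraint set and $K$ is smooth and symmetric, the entropic LDP holds for all $\eps_N\to0$, although $\P(\Ob)$ may be arbitrarily smaller than $e^{-N}$ (Theorem \ref{thm:iso}).
\end{itemize}
The constraints need not be linear or convex. We do require smooth, bounded and elliptic coefficients, and the number $m$ of observables is finite. Prescribing the whole marginal law at each time is not covered.

\subsection{The Gibbs conditioning principle for one observable}

Let us describe the results for independent particles with path-law $\nu$ and diffusion coefficient $\sigma(x)$, conditioned on
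\[ \sup_{0\leq t\leq T}\bigg|\frac1N\sum_{i=1}^N\psi(X^i_t)\bigg|<\eps_N,\qquad\psi:\R^d\to\R. \]
Theorem \ref{thm:iff} gives a dichotomy. If $|\sigma^\top\nabla\psi|^2$ is an affine function of $\psi$, the Gibbs principle holds for every sequence $\eps_N\to0$. For any other $\psi$,
\[ \text{the Gibbs principle holds}\quad\Longleftrightarrow\quad N\eps_N\to\infty. \]
When $N\eps_N\to\ell\in(0,\infty)$, the limit is the entropic projection on $\A$ of a different reference measure, proportional to
\[ \exp\bigg[-\frac{\pi^2}{8\ell^2}\int_0^T|\sigma^\top\nabla\psi|^2(x_t)\dd t\bigg]\nu(\dd x). \]
As an example, take stationary Brownian motions on the circle and $\psi=\cos$. The observation agrees with the law of large numbers, so \eqref{eq:gibbs} predicts that it has no effect. In fact, it changes the law of the particles as soon as $\eps_N=O(1/N)$, and for $\eps_N=o(1/N)$ it forces them onto the two points $0$ and $\pi$.

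\subsection{Conditioning on thin tubes}

The event $\Ob$ confines a diffusion in $\R^{dN}$ near a submanifold of codimension $m$. In fixed dimension, two behaviours are known. Brownian motion in a tube of constant width converges to a surface measure \cite{SSWW04,NW19}, whereas the low Dirichlet eigenfunctions of a strip of variable width localise at its widest point \cite{FS09}. Theorems \ref{thm:iso} and \ref{thm:cond} can be seen as counterparts of these facts in diverging dimension. The regime of Theorem \ref{thm:LDP}, where width competes with entropy, lies between them.

Our proofs use sub- and supersolutions in the spirit of \cite{DV75}, a dual description of entropy as in \cite{DG87,Leo12}, and controlled systems as in \cite{BDF12}. Pushing particles along the gradient of the constraint is a device that also appears in \cite{CC24}. The main task is to show that the fast confinement and the slow change of state have additive costs. For Theorem \ref{thm:iso}, this has to be done with an error $o(N)$, however large the confinement cost is.

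\subsection{Outline}

Section \ref{s:results} contains the setting and the three general theorems. Section \ref{s:appl} applies them to linear constraints, to Wasserstein neighbourhoods, and to an example with a phase transition. The proofs are given in Sections \ref{s:proofs}-\ref{s:proofs2}. Two appendices collect standard tools.

\subsection{Notations}

\begin{itemize}
\item $\ps_1$ denotes probability measures with a finite first moment, endowed with the Wasserstein distance $W_1$. The space $E$ carries the sup norm, and $\mu_t$ is the marginal at time $t$ of $\mu\in\ps_1(E)$.
\item $\langle\mu,f\rangle:=\int f\dd\mu$, and $H(\cdot|\cdot)$ is the relative entropy.
\item $\pi(\vec x):=N^{-1}\sum_i\delta_{x^i}$ for $\vec x=(x^1,\ldots,x^N)$.
\item $DF(\mu,x):=\nabla_x\frac{\delta F}{\delta\mu}(\mu,x)$, where $\frac{\delta F}{\delta\mu}$ is the linear functional derivative. If $F$ is $\R^m$-valued, this is a $m\times d$ matrix.
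\item $A:B:=\mathrm{Tr}[AB]$ for symmetric matrices, which are ordered as quadratic forms.
\item $c,C$ are positive constants that do not depend on $N$, and may change from line to line.
\end{itemize}

\section{Setting and main results}\label{s:results}

\subsection{Global setting}

\subsubsection{The rate function}

The particles solve
\begin{equation}\label{eq:sde}
\dd X^i_t=b_t(X^i_t,\pi^N_t)\dd t+\sigma_t(X^i_t)\dd B^i_t,\qquad(X^1_0,\ldots,X^N_0)\sim\nu_0^{\otimes N},
\end{equation}
for independent Brownian motions $B^i$ in $\R^d$. We set $a:=\sigma\sigma^\top$. A function of $(t,x,\mu)$ is called \emph{regular} if it is bounded and smooth with bounded derivatives, see Definition \ref{def:reg}.

\begin{assumption}[On the particle system]\label{A1}
The coefficients $b$ and $\sigma$ are regular, and $\sigma^{-1}$ is bounded. The measure $\nu_0$ has a positive $C^1$ density with $|\nabla\log\nu_0(x)|\leq C(1+|x|)$, and $\int e^{\alpha|x|}\dd\nu_0<\infty$ for every $\alpha>0$.
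\end{assumption}

For $\mu\in\ps_1(E)$, let $\nu^\mu$ be the path-law of $\dd X_t=b_t(X_t,\mu_t)\dd t+\sigma_t(X_t)\dd B_t$, $X_0\sim\nu_0$, and let
\[ \I(\mu):=H(\mu|\nu^\mu). \]
By ellipticity, if $\I(\mu)<\infty$ then every $\mu_t$ has a Lebesgue density.

\subsubsection{Constraints}

\begin{assumption}[On the equality constraints]\label{A2}
The map $\Psi:[0,T]\times\ps_1(\R^d)\to\R^m$ is Lipschitz. The derivatives $\partial_t\Psi$ and $D\Psi$ exist and are regular.
\end{assumption}

The set $\A\subset\ps_1(E)$ in \eqref{eq:gibbs} is then closed. We call $\mu$ \emph{admissible} if $\mu\in\A$ and $\I(\mu)<\infty$. We define the $m\times m$ matrix
\[ Q_t(\mu):=\int_{\R^d}D\Psi_t(\mu,x)\,a_t(x)\,D\Psi_t(\mu,x)^\top\mu(\dd x). \]

\begin{assumption}[Constraint qualification]\label{A3}
There exists an admissible measure. Moreover, $Q_t(\mu)$ is invertible whenever $\Psi_t(\mu)=0$ and $\mu$ has a Lebesgue density.
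\end{assumption}

If $\Psi_t(\mu)=\langle\mu,\psi\rangle$, the second condition holds as soon as $1,\psi^1,\ldots,\psi^m$ are analytic and linearly independent.

\subsubsection{The confinement cost}

We fix a bounded open convex set $K\subset\R^m$ containing $0$, and a positive sequence $\eps_N\to0$. The event $\Ob$ is given by \eqref{eq:obs}. We set
\[ \kappa_N:=\frac1{N\eps_N^2},\qquad\gamma_N:=\frac{\kappa_N}N=\frac1{(N\eps_N)^2}. \]
For a symmetric matrix $Q\geq0$ and for $\mu\in\ps_1(E)$, let
\[ \Lambda(Q):=\inf_{\substack{\varphi\in H^1_0(K)\\\int\varphi^2=1}}\frac12\int_K\nabla\varphi\cdot Q\nabla\varphi,\qquad\J(\mu):=\int_0^T\Lambda(Q_t(\mu_t))\dd t. \]
The function $\Lambda$ is concave, and it is continuous by Lemma \ref{lem:super}. Hence $\J$ is bounded and continuous. For $K=(-1,1)$, we have $\Lambda(Q)=\pi^2Q/8$.

\subsection{Conditional LDP for equality constraints}

LDPs for finite measures are understood through the usual bounds on open and closed sets.

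\begin{theorem}[Conditional LDP]\label{thm:LDP}
Let \ref{A1}-\ref{A2}-\ref{A3} hold, and assume that $\gamma_N\to\gamma\in[0,\infty)$. Then the measures $\P(\pi^N\in\cdot\,,\Ob)$ satisfy the LDP on $\ps_1(E)$, at speed $N$, with good rate function
\[ \I_\gamma(\mu):=\begin{cases}\I(\mu)+\gamma\J(\mu),&\text{if }\mu\in\A,\\+\infty,&\text{otherwise.}\end{cases} \]
In particular, the law of $\pi^N$ given $\Ob$ satisfies the LDP with good rate function $\I_\gamma-\min\I_\gamma$.
\end{theorem}

The case $\gamma=0$ is the Gibbs principle. For $\gamma>0$ and $m\geq2$, the rate function need not be convex, even for independent particles and linear constraints, because $\J$ is then concave.

\subsection{Condensation below the threshold}

We say that the constraints are \emph{linear and autonomous} if $\Psi_t(\mu)=\langle\mu,\psi\rangle$, and neither $\psi$ nor $\sigma$ depends on $t$. In this case, $Q_t(\mu)=\langle\mu,q\rangle$ for $q:=\nabla\psi\,a\,\nabla\psi^\top$, and we set
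\[ \Lambda_\star:=\inf\{\Lambda(\langle\mu,q\rangle),\ \mu\in\ps_1(\R^d),\ \langle\mu,\psi\rangle=0\}. \]

\begin{theorem}[Condensation]\label{thm:cond}
Let \ref{A1}-\ref{A2}-\ref{A3} hold, and assume that $N\eps_N\to0$. Let $\J_\star$ be the infimum of $\J$ over admissible measures.
\begin{enumerate}
\item For every $\delta>0$, $\ \limsup_N\kappa_N^{-1}\log\P(\J(\pi^N)\geq\J_\star+\delta\,|\,\Ob)\leq-\delta$.
\item For linear and autonomous constraints, $\J_\star=T\Lambda_\star$, and
\[ N\eps_N^2\log\P(\Ob)\to-T\Lambda_\star,\qquad\E\bigg[\int_0^T\big|\Lambda(\langle\pi^N_t,q\rangle)-\Lambda_\star\big|\dd t\,\bigg|\,\Ob\bigg]\to0. \]
\end{enumerate}
\end{theorem}

The problem defining $\Lambda_\star$ involves neither $b$ nor $\nu_0$. It minimises a concave function under $m$ linear constraints, which favours measures with at most $m+1$ atoms.

\subsection{Tubes of constant width}

If $\J$ is constant on $\A$, Theorem \ref{thm:cond} does not select any measure. The next result shows that entropy then governs the next order.

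\begin{assumption}[Constant width]\label{A4}
The set $K$ has a smooth boundary and $K=-K$. There exist a positive definite matrix $Q_\star$, regular functions $R^1,\ldots,R^m$ with values in symmetric matrices, and $\eta>0$, such that
\[ |\Psi_t(\mu)|<\eta\quad\Longrightarrow\quad Q_t(\mu)=Q_\star+\sum_{k=1}^m\Psi^k_t(\mu)R^k_t(\mu). \]
\end{assumption}

\begin{theorem}[Gibbs principle at every tolerance]\label{thm:iso}
Let \ref{A1}-\ref{A2}-\ref{A3}-\ref{A4} hold. For every sequence $\eps_N\to0$, the measures
\[ \eps_N^{-m}\,e^{\kappa_NT\Lambda(Q_\star)}\,\P(\pi^N\in\cdot\,,\Ob) \]
satisfy the LDP on $\ps_1(E)$, at speed $N$, with good rate function $\I_0$. In particular, the law of $\pi^N$ given $\Ob$ satisfies the LDP with good rate function $\I_0-\min\I_0$.
\end{theorem}

Since the sequence is arbitrary, this includes exact conditioning, in the sense of sending $\eps$ to $0$ before sending $N$ to infinity.

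\section{Applications and examples}\label{s:appl}

\subsection{Validity of the Gibbs principle for linear constraints}

Let the particles be independent, i.e.\ $b_t(x,\mu)=b_t(x)$, with common law $\nu$, and let the constraints be linear and autonomous. Then $\I=H(\cdot|\nu)$ has a unique minimiser $\bmu$ on the convex set $\A$. We say that \emph{the Gibbs principle holds} if, for every $k$, the law of $(X^1,\ldots,X^k)$ given $\Ob$ weakly converges to $\bmu^{\otimes k}$. By exchangeability, this means that $\pi^N\to\bmu$ weakly, in conditional probability.

\begin{theorem}[Sharp threshold]\label{thm:iff}
In this setting, let \ref{A1}-\ref{A2}-\ref{A3} hold.
\begin{enumerate}
\item Assume that there is no positive definite matrix $S$ for which $S:q$ is an affine function of $\psi$. Then the Gibbs principle holds if and only if $N\eps_N\to\infty$.
\item If $m=1$, $K=(-1,1)$ and $q$ is an affine function of $\psi$, then the Gibbs principle holds for every sequence $\eps_N\to0$.
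\item If $m=1$, $K=(-1,1)$ and $\gamma_N\to\gamma<\infty$, then $\pi^N$ converges in conditional probability to the minimiser of $H(\cdot|\nu^\gamma)$ on $\A$, where $\nu^\gamma$ is the probability measure proportional to $\exp[-\frac{\gamma\pi^2}8\int_0^Tq(x_t)\dd t]\,\nu(\dd x)$.
\end{enumerate}
\end{theorem}

\subsection{Self-normalised and Wasserstein neighbourhoods}

A uniformly qualified constraint can always be thickened so that Theorem \ref{thm:iso} applies.

\begin{corollary}[Intrinsic tolerances]\label{cor:W2}
Let \ref{A1}-\ref{A2}-\ref{A3} hold, and assume that $Q_t(\mu)\geq\eta\,\mathrm{Id}$ whenever $|\Psi_t(\mu)|<\eta$, for some $\eta>0$. For every sequence $\eps_N\to0$, the conditional law of $\pi^N$ satisfies the LDP at speed $N$ with good rate function $\I_0-\min\I_0$, given either of the following events.
\begin{enumerate}[(i)]
\item For all $t$, $Q_t(\pi^N_t)$ is invertible and $|Q_t(\pi^N_t)^{-1/2}\Psi_t(\pi^N_t)|<\eps_N$.
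\item For all $t$, $\inf\{W_2(\pi^N_t,\mu),\ \Psi_t(\mu)=0\}<\eps_N$. Here we further assume that $\sigma=\mathrm{Id}$ and $\Psi_t(\mu)=\langle\mu,\psi_t\rangle$.
\end{enumerate}
\end{corollary}

\subsection{An example with spontaneous symmetry breaking}

Let $d=1$, $b=0$, $\sigma=1$, and $\nu_0(x)\propto e^{-x^2}/\sum_{k\in\mathbb Z}e^{-(x+2\pi k)^2}$. Modulo $2\pi$, the particles are independent stationary Brownian motions on the circle. We take $\psi=(\cos,\sin)$ and the unit disc for $K$, so that
\[ \Ob=\bigg\{\sup_{0\leq t\leq T}\bigg|\sum_{k=1}^Ne^{\mathrm iX^k_t}\bigg|<\gamma_N^{-1/2}\bigg\}. \]
This is a convex condition on $\pi^N$, and $\nu\in\A$. By rotation invariance, each $X^k_t$ is uniform on the circle given $\Ob$. If the conditioned particles were asymptotically independent, then
\[ \mathcal C_N:=\frac1T\int_0^T\E\big[\cos\big(2(X^1_t-X^2_t)\big)\,\big|\,\Ob\big]\dd t \]
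would go to $0$. Let $j_0\simeq2.405$ be the first zero of the Bessel function $J_0$.

\begin{proposition}[Phase transition]\label{pro:rot}
There exists $\gamma_c\in[4/(j_0^2T),\infty)$ such that the following holds when $\gamma_N\to\gamma\in[0,\infty]$. If $\gamma<\gamma_c$, the Gibbs principle holds, with $\bmu=\nu$. If $\gamma>\gamma_c$, then $\liminf_N\mathcal C_N>0$. If $\gamma=\infty$, then $\mathcal C_N\to1$.
\end{proposition}

In the last case, the particles gather at two antipodal points, along a random axis.

\section{Proofs of the results of Section \ref{s:results}}\label{s:proofs}

We write $\eps,\kappa$ for $\eps_N,\kappa_N$, and $N$ is large. All the arguments remain valid along sub-sequences. For $\vec x\in(\R^d)^N$, we write $\Psi,Q$ for the values at $(t,\pi(\vec x))$, and $b_i,\sigma_i,a_i,D\Psi_i$ for the values at $(t,x^i,\pi(\vec x))$. The fast variable is
\[ y:=\Psi/\eps. \]
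Given additional drifts $\zeta=(\zeta_i)_{i\leq N}$, we set $\|\zeta\|:=N^{-1}\sum_i|\zeta_i|$ and
\[ \LL^\zeta:=\partial_t+\sum_i\Big[(b_i+\zeta_i)\cdot\nabla_i+\tfrac12a_i:\nabla_i^2\Big],\qquad\Gamma(F,G):=\sum_i\nabla_iF\cdot a_i\nabla_iG, \]
with $\Gamma(F):=\Gamma(F,F)$. Since $\nabla_i\Psi=N^{-1}D\Psi_i$,
\begin{equation}\label{eq:gen}
\Gamma(y^k,y^l)=\kappa Q^{kl},\qquad\LL^\zeta\Psi=\beta^N+\frac1N\sum_iD\Psi_i\zeta_i,\qquad\beta^N=\beta+N^{-1}\beta',
\end{equation}
where $\beta:=\partial_t\Psi+\langle\mu,D\Psi\,b+\frac12a:\nabla D\Psi\rangle$ and $\beta'$ are regular functions of $(t,\mu)$.

We call $F(t,\vec x)$ \emph{slow} if $|F|+|\partial_tF|\leq C$ and $|\nabla_iF|+|\nabla_i^2F|\leq C/N$. Regular functions of $(t,\pi(\vec x))$ are slow, and so are smooth functions of slow functions. For slow $F$,
\begin{equation}\label{eq:slow}
\LL^\zeta F=O(1+\|\zeta\|),\qquad\Gamma(F)=O(1/N),\qquad\Gamma(F,y)=O(1/(N\eps)).
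\end{equation}

\subsection{Barriers for the fast variable}

\begin{lemma}[Supersolutions]\label{lem:super}
The function $\Lambda$ is continuous on $\{Q\geq0\}$. For any compact subset $\mathcal Q$ of this cone and any $\delta>0$, there exists a smooth function $f(Q,y)$ such that
\[ \tfrac12Q:(\nabla_y^2f+\nabla_yf\otimes\nabla_yf)\leq-\Lambda(Q)+\delta\quad\text{on }\mathcal Q\times\overline K. \]
\end{lemma}

\begin{proof}
For $f\in C^\infty(\R^m)$, let $\mathcal H(Q,f):=-\frac12Q:(\nabla^2f+\nabla f\otimes\nabla f)$, which is concave in $f$. We claim that the Donsker-Varadhan formula
\begin{equation}\label{eq:DV}
\Lambda(Q)=\sup_f\min_{\overline K}\mathcal H(Q,f)
\end{equation}
holds even for degenerate $Q$. For $\varphi\in H^1_0(K)$, integration by parts gives $\int\mathcal H(Q,f)\varphi^2\leq\frac12\int\nabla\varphi\cdot Q\nabla\varphi$, so the r.h.s.\ is at most $\Lambda(Q)$.

By the minimax theorem \cite{Sio58}, the r.h.s.\ equals $\inf_{p\in\ps(\overline K)}I(p)$, where $I(p):=\sup_f\langle p,\mathcal H(Q,f)\rangle$. The functional $I$ is a translation invariant supremum of linear maps, so it does not increase under mollification. For $\eta>0$, we may thus replace $p$ by a smooth density with compact support in $(1+\eta)K$. Taking $f=\frac12\log(p+s)$ and integrating by parts,
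\[ I(p)\geq\frac18\int\frac{\nabla p\cdot Q\nabla p}{p+s}\ \xrightarrow[s\to0]{}\ \frac12\int\nabla\sqrt p\cdot Q\nabla\sqrt p\ \geq\ (1+\eta)^{-2}\Lambda(Q), \]
because $\sqrt p$ is Lipschitz. This proves \eqref{eq:DV}.

Hence $\Lambda$ is both an infimum and a supremum of continuous functions, and it is continuous. By \eqref{eq:DV}, $\mathcal Q$ is covered by finitely many relatively open sets, on each of which $\mathcal H(Q,f_l)>\Lambda(Q)-\delta$ for a single function $f_l$. We set $f(Q,y):=\sum_l\chi_l(Q)f_l(y)$ for a smooth partition of unity, and we conclude by concavity.
\end{proof}

\begin{lemma}[Subsolutions]\label{lem:sub}
Let $t\mapsto\overline Q_t$ be continuous and positive definite on $[0,T]$, and let $\delta>0$. There exist $r>0$, a smooth domain $K'$ with $0\in K'\subset K$, and a continuous $w:[0,T]\times\overline{K'}\to\R_+$ with the following properties. It vanishes for $y\in\partial K'$. For $y\in K'$, it is smooth and positive, $|\partial_tw|\leq Cw$, and
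\[ |Q-\overline Q_t|\leq r\quad\Longrightarrow\quad\tfrac12Q:\nabla_y^2w\geq-(\Lambda(\overline Q_t)+\delta)w. \]
\end{lemma}

\begin{proof}
For small $\eta>0$, choose a smooth convex domain with $(1-\eta)K\subset K'\subset K$. Let $\varphi_s>0$ be a principal Dirichlet eigenfunction of $-\frac12\overline Q_s:\nabla^2$ in $K'$. Its eigenvalue satisfies $\lambda_s\leq(1-\eta)^{-2}\Lambda(\overline Q_s)$. The function $\varphi_s$ is smooth up to the boundary, where its gradient does not vanish by Hopf's lemma. For $w_s:=\varphi_s^{1+\eta}$,
\[ \frac{Q:\nabla^2w_s}{2w_s}=(1+\eta)\bigg[-\lambda_s+\frac{(Q-\overline Q_s):\nabla^2\varphi_s}{2\varphi_s}+\eta\frac{\nabla\varphi_s\cdot Q\nabla\varphi_s}{2\varphi_s^2}\bigg]. \]
Near $\partial K'$ the last term dominates the second one, and elsewhere $\varphi_s$ is bounded from below. So there exists $r_s>0$ such that the bracket is at least $-\lambda_s-\eta$ when $|Q-\overline Q_s|\leq2r_s$.

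Cover $[0,T]$ by finitely many relatively open intervals, around points $s_l$, on which $|\overline Q_t-\overline Q_{s_l}|\leq r_{s_l}$ and $|\Lambda(\overline Q_t)-\Lambda(\overline Q_{s_l})|\leq\eta$. Set $r:=\min_lr_{s_l}$ and $w:=\sum_l\chi_l(t)w_{s_l}(y)$, for a smooth partition of unity. The required inequality is linear in $w$, so it holds for small $\eta$. Each $w_{s_l}$ is comparable to $\mathrm{dist}(y,\partial K')^{1+\eta}$, whence $|\partial_tw|\leq Cw$.
\end{proof}

These barriers lose $\delta\kappa$ in the exponent. Under \ref{A4}, the loss can be made $O(1)$.

\begin{lemma}[Sharp barriers]\label{lem:sharp}
Assume \ref{A4} and $\kappa\geq cN$, and let $\lambda:=\Lambda(Q_\star)$. There exist smooth functions $h_\pm(t,\vec x)$ on $\{y\in K\}$ such that, uniformly in $N$:
\begin{enumerate}[(i)]
\item $h_\pm$ is comparable to $\mathrm{dist}(y,\partial K)^{1\pm1/\kappa}$;
\item $\nabla_i\log h_+=D\Psi_i^\top\xi+O(1/N)$, for some $\xi(t,\vec x)\in\R^m$;
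\item wherever $|\LL^\zeta y|\leq C_0$, we have $\pm\big(\LL^\zeta h_\pm/h_\pm+\kappa\lambda\big)\geq-C(1+\|\zeta\|)$, with $C$ depending on $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi>0$ be a principal eigenfunction of $-\frac12Q_\star:\nabla^2$ in $K$. It is even, so $y^k\partial_{jl}\varphi$ is odd, hence orthogonal to $\varphi$. The Fredholm alternative provides $\chi_{kjl}\in C^\infty(\overline K)$, vanishing on $\partial K$, such that
\[ \big(\tfrac12Q_\star:\nabla^2+\lambda\big)\chi_{kjl}=-\tfrac12y^k\partial_{jl}\varphi. \]
We define
\[ w(R,y):=\varphi(y)+\eps\sum_{k,j,l}R^k_{jl}\chi_{kjl}(y),\qquad h(t,\vec x):=w(R_t(\pi(\vec x)),y). \]
By Hopf's lemma, $|\chi_{kjl}|\leq C\varphi$, the function $h$ is comparable to $\mathrm{dist}(y,\partial K)$, and $|\nabla_yw|\geq c$ near $\partial K$. Moreover,
\[ \nabla_ih=(N\eps)^{-1}D\Psi_i^\top\nabla_yw+O(\eps h/N). \]
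Thus $h_\pm:=h^{1\pm1/\kappa}$ satisfy (i) and (ii). We also get $\Gamma(h)\geq c\kappa$ near $\partial K$, and therefore $\Gamma(h)\geq\kappa(c-Ch^2)$ everywhere.

Since $Q=Q_\star+\eps\sum_ky^kR^k$, the terms of order $\eps$ cancel in $(\frac12Q:\nabla_y^2+\lambda)w$, which is $O(\eps^2)$. Using $\kappa\eps^2=1/N$, \eqref{eq:gen}, \eqref{eq:slow} and $|\LL^\zeta y|\leq C_0$,
\[ \LL^\zeta h=-\kappa\lambda h+O(1)+O(\|\zeta\|h). \]
For $s:=1\pm1/\kappa$, we have $\LL^\zeta h^s/h^s=s\LL^\zeta h/h\pm\frac s{2\kappa}\Gamma(h)/h^2$, so that
\[ \pm\big(\LL^\zeta h_\pm/h_\pm+\kappa\lambda\big)\geq\frac c{h^2}-\frac Ch-C(1+\|\zeta\|). \]
Since $c/h^2-C/h$ is bounded from below, (iii) follows.
\end{proof}

\subsection{The constraint at the initial time}

At $t=0$ and for $\vartheta\in\R^m$, we define
\[ T_\vartheta\vec x:=(x^i+D\Psi_i^\top\vartheta)_{i\leq N},\qquad\Theta_{\vec x}(\vartheta):=\Psi_0(\pi(T_\vartheta\vec x)). \]
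For Lipschitz $g:\R^d\to\R$, let $\nu_g$ be the probability measure proportional to $e^g\nu_0$.

\begin{lemma}[Moving the initial condition]\label{lem:init}
Given $c_1>0$, there exist $r_0,c,C>0$ such that the following holds.
\begin{enumerate}[(i)]
\item For $|\vartheta|\leq r_0$, $T_\vartheta$ is a diffeomorphism of $(\R^d)^N$, and $|\log\det\nabla T_\vartheta|\leq CN|\vartheta|$.
\item If $Q_0(\pi(\vec x))\geq c_1\mathrm{Id}$, then $\Theta_{\vec x}$ is a diffeomorphism from $B(0,r_0)$ onto a set containing $B(\Theta_{\vec x}(0),c)$. Both $\Theta_{\vec x}$ and its inverse are $C$-Lipschitz.
\item Under \ref{A4}, $\nu_g^{\otimes N}(y\in K)\leq C_g(N\eps)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $T_\vartheta-\mathrm{id}$ is $C|\vartheta|$-Lipschitz for the Euclidean norm, which gives (i). Next, $\nabla\Theta_{\vec x}(\vartheta)=N^{-1}\sum_iD\Psi_iD\Psi_i^\top+O(|\vartheta|)$, and the first matrix is larger than $cQ$. This gives (ii).

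For $|\vartheta|\leq1/N$, a change of variables using (i) and \ref{A1} yields
\[ \nu_g^{\otimes N}(y\in K)\leq\int\one_{\Theta_{\vec x}(\vartheta)\in\eps K}\exp\bigg[\frac{C_g}N\sum_i(1+|x^i|)\bigg]\nu_g^{\otimes N}(\dd\vec x). \]
If the indicator does not vanish, then $|\Psi_0(\pi(\vec x))|\leq C(\eps+1/N)$, so that $Q_0(\pi(\vec x))\geq Q_\star/2$. By (ii), the average of the indicator over $\vartheta\in B(0,1/N)$ is thus at most $C(N\eps)^m$. The exponential has a bounded integral by Jensen's inequality, proving (iii).
\end{proof}

\subsection{Upper bounds}

A \emph{tilt of size $n$} consists of a Lipschitz function $g$ and of adapted, right-continuous, piecewise constant processes $(p^i_t)_{t\leq T}$, $i\leq N$, with values in the ball of radius $n$ of $C^2_b(\R^d,\R^d)$, each having at most $n$ jumps. We denote by $\P^{g,p}$ the Girsanov transform of $\P$ for which the initial law is $\nu_g^{\otimes N}$, and $X^i$ has the additional drift $a_ip^i_t(X^i_t)$. The next result says that no tilt can reduce the confinement cost.

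\begin{proposition}[Confinement cost under a tilt]\label{pro:surv}
Fix $g$, $n$ and $c_1>0$. The following bounds are uniform over tilts of size $n$.
\begin{enumerate}[(i)]
\item $\E^{g,p}\big[e^{\kappa\J(\pi^N)};\ \Ob,\ \forall t,\ Q_t(\pi^N_t)\geq c_1\mathrm{Id}\big]\leq e^{o(N+\kappa)}$.
\item If $\gamma_N\to\infty$, then $\E\big[e^{\kappa\J(\pi^N)};\ \Ob\big]\leq e^{o(\kappa)}$.
\item If \ref{A4} holds and $\kappa\geq N$, then $\P^{g,p}(\Ob)\leq\eps^m e^{-\kappa T\Lambda(Q_\star)+o(N)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{\textbf{Step 1.} Removing the drift of $y$.}
Let $\tau$ be the exit time from $\{y\in K,\ Q>\frac{c_1}2\mathrm{Id}\}$. We work in this region, between two jumps of the tilt. Let $\LL$ be the generator under $\P^{g,p}$. By \eqref{eq:gen}, the function
\[ \theta:=-Q^{-1}\LL\Psi \]
is slow. For $G:=N\theta\cdot\Psi$, we then have $\nabla_iG=D\Psi_i^\top\theta+O(\eps)$, and \eqref{eq:slow} gives
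\[ \LL G+\tfrac12\Gamma(G)=-\tfrac N2\theta\cdot Q\theta+O(1+N\eps),\qquad\LL y+\Gamma(G,y)=O(1). \]
Thus $\LL+\Gamma(G,\cdot)=\LL^\zeta$, where $\|\zeta\|\leq C$ and $|\LL^\zeta y|\leq C$. For any smooth positive $h$,
\[ \frac{\LL(e^Gh)}{e^Gh}\leq\frac{\LL^\zeta h}h+C(1+N\eps). \]
We have $|G|\leq CN\eps$. A jump of one $p^i$ changes $\theta$ by $O(1/N)$, so the jumps of $G$ add up to $O(N\eps)$ in absolute value.

Suppose that $\LL^\zeta h\leq-Vh$ for a continuous function $V$. Once the jumps of $G$ are removed, the process $e^Gh\exp\int_0^t[V-C(1+N\eps)]\dd s$ is a positive local supermartingale before $\tau$. Therefore
\begin{equation}\label{eq:supermart}
\E^{g,p}\Big[h(t,\vec X_t)e^{\int_0^tV\dd s};\ \tau>t\Big]\leq e^{C(1+N\eps)}\,\E^{g,p}\big[h(0,\vec X_0);\ \tau>0\big].
\end{equation}

\emph{\textbf{Step 2.} Proof of (i) and (ii).}
Take $h:=e^{f(Q,y)}$ from Lemma \ref{lem:super}, which is bounded from above and below. By \eqref{eq:gen}-\eqref{eq:slow}, we can choose $V=\kappa(\Lambda(Q)-\delta)-C_\delta(1+\sqrt{\gamma_N})$. Since $N\eps=o(N)$ and $\delta$ is arbitrary, (i) follows.

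For (ii), we use the same $h$ with $G=0$, which needs no lower bound on $Q$. The drift of $y$ is now $O(1/\eps)=O(\sqrt{N\kappa})=o(\kappa)$, and it is absorbed in $V$.

\smallskip
\emph{\textbf{Step 3.} Proof of (iii).}
For small $c_1$, $\tau$ is the exit time of $y$ from $K$. Let $t:=T-1/\kappa$. We first check that, on $\{\tau>t\}$,
\begin{equation}\label{eq:last}
\P^{g,p}(\tau>T\,|\,\mathcal F_t)\leq C\,\mathrm{dist}(y_t,\partial K).
\end{equation}
For $s\geq t$, let $Z_s$ be the distance from $y_s$ to the hyperplane supporting $K$ at a boundary point closest to $y_t$. Before $\tau$, $Z$ is bounded, its drift is $O(1/\eps)=O(\kappa)$, and its quadratic variation rate is at least $c\kappa$. For a large constant $A$, the non-negative process $1-e^{-AZ}$ has drift at most $-c\kappa$. Hence $c\kappa\,\E^{g,p}[\tau\wedge T-t\,|\,\mathcal F_t]\leq AZ_t$, which implies \eqref{eq:last}.

The r.h.s.\ of \eqref{eq:last} is at most $Ch_-(t,\vec X_t)$, where $h_-$ is given by Lemma \ref{lem:sharp}. We apply \eqref{eq:supermart} to $h_-$, with $V=\kappa\Lambda(Q_\star)-C$, and we bound its r.h.s.\ using Lemma \ref{lem:init}-(iii).
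\end{proof}

We now treat two cases simultaneously:
\begin{itemize}
\item[(a)] $\gamma_N\to\gamma<\infty$. We set $Z_N:=1$ and $\I_\bullet:=\I_\gamma$.
\item[(b)] $\gamma_N\to\infty$ and \ref{A4} holds. We set $Z_N:=\eps^me^{-\kappa T\Lambda(Q_\star)}$ and $\I_\bullet:=\I_0$.
\end{itemize}
In both cases, for fixed $g$ and uniformly over tilts of a given size,
\begin{equation}\label{eq:ZN}
\P^{g,p}(\Ob)\leq Z_Ne^{o(N)}.
\end{equation}

\begin{proposition}[Upper bound]\label{pro:up}
In cases (a) and (b), the measures $Z_N^{-1}\P(\pi^N\in\cdot\,,\Ob)$ are exponentially tight, and they satisfy the large deviation upper bound at speed $N$ with rate function $\I_\bullet$.
\end{proposition}

\begin{proof}
\emph{\textbf{Step 1.} Local bound.}
Let $\mu\in\ps_1(E)$ and $\delta>0$. If $\mu\notin\A$, then $\{\pi^N\in U\}\cap\Ob$ is eventually empty for a small neighbourhood $U$ of $\mu$. Otherwise, let $\Phi$ be a test function from Appendix \ref{app:ent}. By It\^o's formula, $\exp[N\langle\pi^N,\Phi(\cdot,\pi^N)\rangle]$ is the density of some $\P^{g,p}$, where $g$ and the size of the tilt only depend on $\Phi$. For small $U$,
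\[ \P(\pi^N\in U,\Ob)\leq e^{-N[\langle\mu,\Phi(\cdot,\mu)\rangle-\delta]}\,\P^{g,p}(\pi^N\in U,\Ob). \]
If $\I(\mu)=\infty$, or in case (b), we bound the last probability by \eqref{eq:ZN}. In the remaining case, $Q_t(\mu_t)$ is uniformly positive definite by \ref{A3}. After shrinking $U$, Proposition \ref{pro:surv}-(i) bounds this probability by $e^{-\kappa[\J(\mu)-\delta]+o(N)}$. Optimising over $\Phi$ with Lemma \ref{lem:ent} gives the upper bound on compact sets.

\smallskip
\emph{\textbf{Step 2.} Exponential tightness.}
Fix $\eta,A>0$. For $n,R$ to be chosen, let $t_k:=kT/n$ and
\[ \omega_k(x):=\sup_{t_k\leq t\leq t_{k+1}}|x_t-x_{t_k}|_\infty,\qquad F(x):=(|x_0|-R)_++\sum_{k<n}(\omega_k(x)-\eta)_+. \]
Let $\mathsf K\subset E$ be the compact set of paths that are affine on each $[t_k,t_{k+1}]$ and satisfy $F=0$. Truncating the initial point and the increments shows that $\mathrm{dist}(x,\mathsf K)\leq C(\eta+F(x))$, where $C$ only depends on $d$.

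Let $e$ be a coordinate vector or its opposite, and let $j\geq1$. Let $M^{i,k,e,j}$ be the Girsanov density corresponding to $p^i=\sqrt n\,e$, used from time $t_k$ until $e\cdot(X^i_t-X^i_{t_k})$ hits $j\eta$ or $t=t_{k+1}$. If the level is hit, then $M^{i,k,e,j}\geq e^{\sqrt nj\eta-C}$. Consequently,
\[ e^{A(\omega_k(X^i)-\eta)_+}\leq1+\sum_{e,j}e^{C-(\sqrt n-A)j\eta}M^{i,k,e,j}. \]
Choose $n$ so that the coefficients in this sum add up to at most $1/n$. Choose $R$ so that $g:=A(|\cdot|-R)_+$ satisfies $\log\langle\nu_0,e^g\rangle\leq1$. We multiply over $(i,k)$ and expand. Each product of densities that appears comes from a tilt of size $2n$, so \eqref{eq:ZN} gives
\[ \E\big[e^{AN\langle\pi^N,F\rangle};\ \Ob\big]\leq Z_Ne^{2N+o(N)}. \]
It follows that
\[ Z_N^{-1}\P\big(W_1(\pi^N,\ps(\mathsf K))>2C\eta,\ \Ob\big)\leq e^{(2-A\eta)N+o(N)}. \]
The set $\ps(\mathsf K)$ is compact and $\eta,A$ are arbitrary. In a complete separable metric space, this implies exponential tightness \cite[Lemma 3.3]{FK06}. The upper bound then extends to closed sets.
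\end{proof}

\subsection{Lower bound}

\begin{proposition}[Lower bound]\label{pro:low}
Assume that $\kappa\geq cN$. For any admissible $\bmu$, any neighbourhood $U$ of $\bmu$ and any $\delta>0$,
\[ \P(\pi^N\in U,\Ob)\geq\eps^m\exp\big[-N\I(\bmu)-\kappa(\J(\bmu)+\delta T)-o(N)\big]. \]
Under \ref{A4}, this also holds with $\delta=0$.
\end{proposition}

\begin{proof}
Let $\lambda_t:=\Lambda(Q_t(\bmu_t))+\delta$. If $\delta>0$, we take $h:=w(t,y)$ from Lemma \ref{lem:sub} with $\overline Q_t=Q_t(\bmu_t)$. If $\delta=0$, we take $h:=h_+$ from Lemma \ref{lem:sharp} and $K':=K$. In both cases, $h\leq C$, $h$ vanishes on $\{y\in\partial K'\}$, and $h\geq c$ on $\{|y|\leq c_0\}$ for some $c_0>0$. For small $r>0$, on the set $\{y\in K',\ W_1(\pi(\vec x),\bmu_t)\leq r\}$ we have $Q\geq c\,\mathrm{Id}$,
\begin{equation}\label{eq:xi}
\nabla_i\log h=D\Psi_i^\top\xi+O(1/N)
\end{equation}
for some $\xi(t,\vec x)\in\R^m$, and
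\begin{equation}\label{eq:subsol}
\LL^\zeta y=0\quad\Longrightarrow\quad\LL^\zeta h\geq-[\kappa\lambda_t+C(1+\|\zeta\|)]h.
\end{equation}

Let $(\bX^i,u^i,B^i)$ be independent copies of the weak solution that Lemma \ref{lem:ent} associates with $\bmu$. Let $\overline\pi^N$ be the empirical measure of the $\bX^i$, and set
\[ v^i_t:=\sigma_t(\bX^i_t)u^i_t,\qquad V_t^2:=\frac1N\sum_i|v^i_t|^2,\qquad\overline V_t^2:=\E|v^1_t|^2. \]
Applying It\^o's formula to $\Psi_t(\overline\pi^N_t)$, sending $N\to\infty$ and using $\bmu\in\A$, we get
\begin{equation}\label{eq:tangent}
\beta_t(\bmu_t)+\E\big[D\Psi_t(\bmu_t,\bX^1_t)v^1_t\big]=0\quad\text{for a.e. }t.
\end{equation}
On this probability space, we are going to build an exchangeable controlled system that stays in the tube and remains close to the $\bX^i$. We still denote it by $\vec X$, and its empirical measure by $\pi^N$.

\smallskip
\emph{\textbf{Step 1.} Initial condition.}
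Let $Z$ be uniform on $B(0,c_0)$, independent of the rest, and known at time $0$. Let $\mathsf G:=\{W_1(\overline\pi^N_0,\bmu_0)\leq r_1\}$, whose probability goes to $1$. For small $r_1$, Lemma \ref{lem:init}-(ii) provides on $\mathsf G$ a unique $\vartheta\in B(0,r_0)$ with $\Theta_{\bX_0}(\vartheta)=\eps Z$. Outside $\mathsf G$, we set $\vartheta:=\eps Z$. Then $\vartheta\to0$ in probability, and the conditional density of $\vartheta$ given $\bX_0$ is at most $C\eps^{-m}$.

We define $\vec X_0:=T_\vartheta\bX_0$. Let $L_0$ be the log-density of the law of $(\vec X_0,\vartheta)$ with respect to $\nu_0^{\otimes N}\otimes\mathrm{Unif}(B(0,r_0))$, evaluated at $(\vec X_0,\vartheta)$. By Lemma \ref{lem:init}-(i) and \ref{A1},
\begin{equation}\label{eq:L0}
\begin{aligned}
L_0&\leq C+m\log\frac1\eps+\sum_i\log\frac{\dd\bmu_0}{\dd\nu_0}(\bX^i_0)+C|\vartheta|\sum_i(1+|\bX^i_0|)\\
&=m\log\frac1\eps+NH(\bmu_0|\nu_0)+o_\P(N).
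\end{aligned}
\end{equation}

\emph{\textbf{Step 2.} Controlled dynamics.}
We set
\[ \theta:=-Q^{-1}\bigg[\beta^N+\frac1N\sum_iD\Psi_iv^i\bigg],\qquad\zeta_i:=v^i+a_iD\Psi_i^\top\theta. \]
By \eqref{eq:gen}, $\LL^\zeta y=0$. Moreover, $|\theta|+\|\zeta\|\leq C(1+V)$. On $\mathsf G$, we solve
\[ \dd X^i_t=[b_i+\zeta_i+a_i\nabla_i\log h]\dd t+\sigma_i\dd B^i_t \]
until the first time $\tau$ at which $W_1(\pi^N_t,\bmu_t)\geq r$, or $h\leq e^{-\kappa^2}$, or $t=T$. Before $\tau$, the coefficients are bounded and locally Lipschitz, with random constants that are square integrable in time, so this is well-posed. Outside $\mathsf G$, we set $\tau:=0$. After $\tau$, the particles follow \eqref{eq:sde}.

Before $\tau$, It\^o's formula reads
\begin{equation}\label{eq:ito}
\dd\log h=\Big[\frac{\LL^\zeta h}h+\frac12\Gamma(\log h)\Big]\dd t+\sum_i\sigma_i^\top\nabla_i\log h\cdot\dd B^i_t.
\end{equation}
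Taking expectations on $\mathsf G$ and using \eqref{eq:subsol},
\[ \frac12\E\int_0^\tau\Gamma(\log h)\dd t+\kappa^2\,\P\big(\mathsf G,\ h(\tau,\vec X_\tau)=e^{-\kappa^2}\big)\leq C\kappa. \]
Thus the last probability goes to $0$. By \eqref{eq:xi}, $N|\xi|^2\leq C\Gamma(\log h)+C/N$, so that
\begin{equation}\label{eq:energy}
\eps^2\,\E\int_0^\tau|\xi|^2\dd t\leq CN^{-2}.
\end{equation}

\emph{\textbf{Step 3.} The confining force averages out.}
We claim that, for every regular matrix-valued function $S$,
\begin{equation}\label{eq:aver}
\E\sup_{t\leq\tau}\bigg|\int_0^tS_s(X^1_s,\pi^N_s)\,\xi_s\dd s\bigg|^2\leq C(\eps^2+N^{-1}).
\end{equation}
Since $\LL^\zeta\Psi=0$, \eqref{eq:xi} gives $\dd\Psi=[Q\xi+O(1/N)]\dd t+\dd M$, for a martingale $M$ with quadratic variation $N^{-1}Q\,\dd t$. The process $\Sigma_t:=S_t(X^1_t,\pi^N_t)Q_t(\pi^N_t)^{-1}$ is a bounded semimartingale. Its drift is $O(1+|v^1|+V+|\xi|)$, and its quadratic variation rate is bounded. Integrating by parts,
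\[ \int_0^tS\xi\,\dd s=[\Sigma\Psi]_0^t-\int_0^t(\dd\Sigma)\Psi-\langle\Sigma,M\rangle_t-\int_0^t\Sigma\,\dd M+O(1/N). \]
Since $|\Psi|\leq C\eps$, the claim follows from \eqref{eq:energy} and the Doob and Kunita-Watanabe inequalities.

\smallskip
\emph{\textbf{Step 4.} Coupling.}
Let $\Delta^i:=X^i-\bX^i$, $\Delta_t^2:=N^{-1}\sum_i|\Delta^i_t|^2$, and $w_t:=1\wedge W_1(\overline\pi^N_t,\bmu_t)$. We subtract \eqref{eq:tangent} from the bracket defining $\theta$. Since $\beta$ and $D\Psi$ are bounded and Lipschitz,
\[ |\theta_t|\leq C(1+V_t)\min(1,\Delta_t+w_t)+C|e_t|+C/N, \]
where $e_t$ is the centred average of the i.i.d.\ variables $D\Psi_t(\bmu_t,\bX^i_t)v^i_t$. By the law of large numbers and dominated convergence,
\[ \E\int_0^T\Big[|e_t|^2+|V_t-\overline V_t|^2+(1+\overline V_t^2)w_t^2\Big]\dd t\to0. \]
Therefore $|\theta_t|\leq C(1+\overline V_t)\Delta_t+o_t$ for $t\leq\tau$, with $\E\int_0^To_t^2\dd t\to0$.

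The drift $v^1$ cancels in the equation for $\Delta^1$. The contribution of $a_1\nabla_1\log h$ is controlled by \eqref{eq:xi} and by \eqref{eq:aver} with $S=aD\Psi^\top$. Finally, $|\Delta^1_0|\leq C|\vartheta|$. By exchangeability, $f(t):=\E\sup_{s\leq t\wedge\tau}|\Delta^1_s|^2$ thus satisfies
\[ f(t)\leq o(1)+C\int_0^t(1+\overline V_s^2)f(s)\dd s. \]
Since $\overline V\in L^2(0,T)$, Gronwall's lemma gives $f(T)\to0$, and then $\E\int_0^\tau|\theta|^2\dd t\to0$.

We have $W_1(\overline\pi^N,\bmu)\to0$ in probability, hence $W_1(\pi^N_\tau,\bmu_\tau)\to0$ in probability. Together with Step 2, this shows that with probability tending to $1$, we have $\tau=T$, $y$ stays in $K'$ on $[0,T]$, and $\pi^N\in U$.

\smallskip
\emph{\textbf{Step 5.} Change of measure.}
The control is $z_i:=(\sigma_i^{-1}\zeta_i+\sigma_i^\top\nabla_i\log h)\one_{t<\tau}$. We split
\[ \sum_i\int_0^Tz_i\cdot\dd B^i+\frac12\sum_i\int_0^T|z_i|^2\dd t=L_1+L_2+L_3, \]
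where $L_1$ collects the terms that only involve $\zeta$, $L_2$ those that only involve $h$, and $L_3$ is the cross term.

We have $|\sigma_1^{-1}\zeta_1-u^1|\leq C(1\wedge|\Delta^1|)|u^1|+C|\theta|$. By Step 4, the integral of its square over $[0,\tau]$ goes to $0$ in mean. The stochastic integral in $L_1$ has variance $O(N)$. Hence
\[ L_1\leq\frac N2\,\E\int_0^T|u^1|^2\dd t+o_\P(N). \]
By \eqref{eq:ito} and \eqref{eq:subsol}, we have on $\mathsf G$ the pathwise bound
\[ L_2=\big[\log h\big]_0^\tau-\int_0^\tau\frac{\LL^\zeta h}h\dd t\leq\kappa\int_0^T\lambda_t\dd t+C+C\int_0^TV_t\dd t. \]
Since $\sum_iD\Psi_i\zeta_i=-N\beta^N$, \eqref{eq:xi} and \eqref{eq:aver} give
\[ L_3=\sum_i\int_0^\tau\zeta_i\cdot\nabla_i\log h\,\dd t=-N\int_0^\tau\beta^N\cdot\xi\,\dd t+O\bigg(\int_0^T(1+V_t)\dd t\bigg)=o_\P(N). \]
With \eqref{eq:L0} and Lemma \ref{lem:ent}, the sum $L:=L_0+L_1+L_2+L_3$ satisfies
\[ L\leq m\log\frac1\eps+N\I(\bmu)+\kappa(\J(\bmu)+\delta T)+o_\P(N). \]
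By \eqref{eq:girs} and the definition of $L_0$, the probability of $\{\pi^N\in U\}\cap\Ob$ for the original system is at least $\E[e^{-L};\ \pi^N\in U,\ \Ob]$, computed for the controlled system. For the latter, the event has probability tending to $1$ by Step 4. This concludes the proof.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:LDP}]
Proposition \ref{pro:up} gives the upper bound. For $\gamma>0$, the lower bound follows from Proposition \ref{pro:low}, since $\log\eps=o(N)$. For $\gamma=0$ and any $\gamma'>0$, $\Ob$ eventually contains the event with tolerance $(N\sqrt{\gamma'})^{-1}$, and we let $\gamma'\to0$. The rate function is lower semi-continuous by Lemma \ref{lem:ent}. It is good by exponential tightness and the lower bound \cite[Lemma 1.2.18]{DZ10}. Its minimum is finite by \ref{A3}, which gives the conditional LDP.
\end{proof}

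\begin{proof}[Proof of Theorem \ref{thm:iso}]
It is enough to consider sub-sequences along which $\gamma_N$ converges in $[0,\infty]$. If the limit is finite, we apply Theorem \ref{thm:LDP}, because $\J=T\Lambda(Q_\star)$ on $\A$ and $\log\eps=o(N)$. Otherwise, we apply Proposition \ref{pro:up} in case (b), and Proposition \ref{pro:low} with $\delta=0$.
\end{proof}

For linear and autonomous constraints, we need a supply of admissible measures. Let $\mathcal R$ be the set of finite mixtures of densities proportional to $\exp[-(1+|x-z|^2/s^2)^{1/2}]$, for $z\in\R^d$ and $s>0$. It is convex and dense in $\ps_1(\R^d)$, and its elements satisfy $\nabla\log\rho\in C^\infty_b$. Let $\mathcal R_0:=\{\rho\in\mathcal R,\ \langle\rho,\psi\rangle=0\}$.

For $\rho\in\mathcal R_0$, let $\mu^\rho$ be the law of the stationary diffusion with generator $f\mapsto\frac1{2\rho}\nabla\cdot(\rho a\nabla f)$ and marginals $\rho$. Its drift is bounded and $H(\rho|\nu_0)<\infty$, so $\mu^\rho$ is admissible by Lemma \ref{lem:ent}.

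\begin{lemma}[Approximation]\label{lem:approx}
For $\mu\in\ps_1(\R^d)$ and $\delta>0$, there exists $\rho\in\mathcal R_0$ such that $|\langle\rho-\mu,q\rangle|\leq\delta+C|\langle\mu,\psi\rangle|$.
\end{lemma}

\begin{proof}
The origin is interior to the convex hull of $\psi(\R^d)$. Otherwise, $e\cdot\psi\geq0$ for some $e\neq0$. The marginals of an admissible measure would then be carried by $\{e\cdot\psi=0\}$, where $\nabla(e\cdot\psi)=0$, contradicting \ref{A3}.

The convex set $\{\langle\rho,\psi\rangle,\ \rho\in\mathcal R\}$ is dense in the closure of this hull, so it contains a closed ball $\overline B(0,c)$. Choose $\rho'\in\mathcal R$ close to $\mu$, and let $v:=\langle\rho',\psi\rangle$. If $v\neq0$, choose $\rho''\in\mathcal R$ with $\langle\rho'',\psi\rangle=-cv/|v|$. Since $q$ is bounded, $\rho:=(c\rho'+|v|\rho'')/(c+|v|)$ is suitable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
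Here $N=o(\kappa)$ and $\log\eps=o(\kappa)$. Proposition \ref{pro:low} gives $\P(\Ob)\geq e^{-\kappa\J_\star-o(\kappa)}$. The first item then follows from Proposition \ref{pro:surv}-(ii) and Markov's inequality.

For linear and autonomous constraints, clearly $\J_\star\geq T\Lambda_\star$. The measures $\mu^\rho$ and Lemma \ref{lem:approx} give the converse inequality. This lemma and the continuity of $\Lambda$ also show that $\Lambda(\langle\pi^N_t,q\rangle)\geq\Lambda_\star-o(1)$ on $\Ob$, uniformly in $t$. By Proposition \ref{pro:surv}-(ii), $\P(\Ob)\leq e^{-\kappa T\Lambda_\star+o(\kappa)}$. The last convergence follows from the same pointwise bound, the first item, and the boundedness of $\J$.
\end{proof}

\section{Proofs of the results of Section \ref{s:appl}}\label{s:proofs2}

\subsection{Proof of Theorem \ref{thm:iff}}

The third item, and the ``if'' part of the first one, are special cases of Theorem \ref{thm:LDP}. In the second item, $Q=Q_\star+R\Psi$ for two constants, and $Q_\star>0$ by \ref{A3}. Hence Theorem \ref{thm:iso} applies.

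Suppose now that the Gibbs principle holds, and that $\gamma_N\to\gamma\in(0,\infty]$ along a sub-sequence. If $\gamma<\infty$, Theorem \ref{thm:LDP} shows that $\bmu$ minimises $\I+\gamma\J$ on $\A$. If $\gamma=\infty$, Theorem \ref{thm:cond} shows that $\bmu$ minimises $\J$, hence also $\I+\J$. We may thus assume that $\bmu$ minimises both $\I$ and $\I+\gamma\J$ on $\A$, for some $\gamma\in(0,\infty)$. We have to produce a matrix $S$ as in the statement.

\smallskip
\noindent\emph{\textbf{Step 1.} Linearisation.}
Let $\varphi_t$ be the positive minimiser in the definition of $\Lambda(\langle\bmu_t,q\rangle)$. The matrix $S_t:=\frac12\int_K\nabla\varphi_t\otimes\nabla\varphi_t$ is positive definite and continuous in $t$. The bounded function
\[ G(x):=\int_0^TS_t:q(x_t)\dd t \]
satisfies $\J(\mu)\leq\langle\mu,G\rangle$, with equality at $\bmu$. So $\bmu$ also minimises $\I+\gamma\langle\cdot,G\rangle$ on $\A$.

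We use the Hahn-Banach theorem as in \cite{Csi75,CCR24}. Let $\mathcal S$ be the linear span of $1$ and of the functions $x\mapsto\psi^k(x_t)$. Let $h$ be bounded and orthogonal to $\mathcal S$ under $\bmu$. For small $|s|$, $(1+sh)\bmu$ belongs to $\A$, and its entropy is differentiable in $s$. Both functionals are minimal at $s=0$, whence $\langle\bmu,hG\rangle=0$. Therefore $G$ is the limit in $L^1(\bmu)$ of a sequence $F_n\in\mathcal S$.

Fix $\rho\in\mathcal R_0$. Csisz\'ar's inequality $H(\mu^\rho|\nu)\geq H(\mu^\rho|\bmu)+H(\bmu|\nu)$ \cite[Theorem 2.2]{Csi75} gives $\mu^\rho\ll\bmu$. Thus $F_n\to G$ in $\mu^\rho$-probability.

\smallskip
\noindent\emph{\textbf{Step 2.} Equivalence of norms on $\mathcal S$.}
We work under $\mu^\rho$, with generator $L$ and semigroup $P_t$. Any $F\in\mathcal S$ can be written
\[ F=c'+c''\cdot\psi(X_0)+\int_0^T\theta_t\cdot\dd\psi(X_t), \]
for a deterministic step function $\theta$. The $L^4$ norm of the integral is at most $C\|\theta\|_{L^2(0,T)}$. Moreover,
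\[ \E[F|\mathcal F_t]=c'+c''\cdot\psi(X_0)+\int_0^t\theta_s\cdot\dd\psi(X_s)+\int_t^T\theta_s\cdot P_{s-t}L\psi(X_t)\dd s. \]
Let $e_t$ be the $L^2$ norm of the Brownian integrand of this martingale, so that $\int_0^Te_t^2\dd t\leq\|F\|_2^2$. Since $\langle\rho,q\rangle$ is positive definite and $\nabla P_sL\psi$ is bounded,
\[ |\theta_t|\leq Ce_t+C\int_t^T|\theta_s|\dd s. \]
Gronwall's lemma gives $\|\theta\|_{L^2(0,T)}\leq C\|F\|_2$. The remaining part $c'+c''\cdot\psi(X_0)$ lies in a finite-dimensional subspace of $L^4$. Hence $\|F\|_4\leq C\|F\|_2$ on $\mathcal S$. By the Paley-Zygmund inequality, a sequence in $\mathcal S$ that is Cauchy in probability is Cauchy in $L^2$.

\smallskip
\noindent\emph{\textbf{Step 3.} Conclusion.}
Since $\mu^\rho$ and $\bmu$ both belong to $\A$,
\[ \langle\mu^\rho,G\rangle=\lim_n\langle\mu^\rho,F_n\rangle=\lim_n\langle\bmu,F_n\rangle=\langle\bmu,G\rangle. \]
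With $S:=\int_0^TS_t\dd t$, this says that $\langle\rho,S:q\rangle$ is constant on $\mathcal R_0$. By Lemma \ref{lem:approx}, $\langle\mu,S:q\rangle$ is constant on $\{\langle\mu,\psi\rangle=0\}$. We perturb a fixed $\rho\in\mathcal R_0$ by bounded, compactly supported functions that are orthogonal to $1,\psi^1,\ldots,\psi^m$ for the Lebesgue measure. Then $S:q$ is orthogonal to all these functions, so it belongs to the span of $1,\psi^1,\ldots,\psi^m$. \qed

\subsection{Proof of Corollary \ref{cor:W2}}

Both events imply $|\Psi|\leq C\eps_N$. We claim that, on $\{|\Psi|<\eta'\}$ for small $\eta'$, they read $|A\Psi|<\eps_N$ with
\begin{equation}\label{eq:A}
A=Q^{-1/2}+\sum_k\Psi^kA^k,
\end{equation}
the matrices $A^k$ being regular on this set. For (i), we take $A^k=0$.

For (ii) and small $\vartheta\in\R^m$, let $P_\vartheta(x)$ be the minimiser of the strongly convex function $z\mapsto\vartheta\cdot\psi_t(z)+\frac12|z-x|^2$. It satisfies $P_\vartheta=\mathrm{id}-(\nabla\psi_t\circ P_\vartheta)^\top\vartheta$. The map $\vartheta\mapsto\langle\mu,\psi_t\circ P_\vartheta\rangle$ has value $\Psi$ and differential $-Q$ at $0$, and its derivatives are bounded. It thus has a unique small zero $\vartheta(t,\mu)$, which is regular by implicit differentiation.

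If $X\sim\mu$ and $\E\psi_t(Z)=0$, the definition of $P_\vartheta$ gives $\E|Z-X|^2\geq\E|P_\vartheta(X)-X|^2$. The squared distance from $\mu$ to the constraint set is therefore $\vartheta\cdot B\vartheta$, where $B:=\langle\mu,(\nabla\psi_t\nabla\psi_t^\top)\circ P_\vartheta\rangle$. By Taylor's formula, $\Psi=B'\vartheta$. Both $B$ and $B'$ are smooth functions of $(\vartheta,t,\mu)$ that equal $Q$ at $\vartheta=0$. Hence $A:=B^{1/2}(B')^{-1}$ satisfies \eqref{eq:A}, proving the claim.

Let $\chi:\R^m\to[0,1]$ be smooth, equal to $1$ near $0$, with a small support. We define
\[ \widetilde\Psi:=\big[\chi(\Psi)A+(1-\chi(\Psi))\mathrm{Id}\big]\Psi. \]
This function satisfies \ref{A2}. The symmetric part of the bracket is uniformly positive definite, so $|\widetilde\Psi|$ is comparable to $|\Psi|$. In particular, the set $\A$ is unchanged. For large $N$, the conditioning event is \eqref{eq:obs} for $\widetilde\Psi$ and the unit ball.

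Near $\{\Psi=0\}$, $D\widetilde\Psi-Q^{-1/2}D\Psi$ is a combination of the $\Psi^k$ with regular coefficients, and $\Psi=A^{-1}\widetilde\Psi$. So $\widetilde\Psi$ satisfies \ref{A3}-\ref{A4} with $Q_\star=\mathrm{Id}$, and Theorem \ref{thm:iso} applies. \qed

\subsection{Proof of Proposition \ref{pro:rot}}

The eigenvalues of $\langle\mu_t,q\rangle$ are $(1\pm z_t)/2$, where $z_t:=|\int e^{2\mathrm ix}\mu_t(\dd x)|$. Thus $\J(\mu)=\int_0^T\lambda(z_t)\dd t$, for the even concave function $\lambda(z):=\Lambda(\frac12\mathrm{diag}(1+z,1-z))$. We have $\lambda(0)=j_0^2/4$. For $z=1$, the problem is one-dimensional on each chord of the disc, and the longest chord gives $\lambda(1)=\pi^2/8<\lambda(0)$. By concavity, $\lambda(z)>\lambda(1)$ for $|z|<1$. The measure $\frac12(\delta_0+\delta_\pi)$ shows that $\Lambda_\star=\lambda(1)$.

The measure $\nu$ minimises $\I_\gamma$ if and only if
\begin{equation}\label{eq:gc}
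\forall\mu\in\A,\qquad H(\mu|\nu)\geq\gamma\,[T\lambda(0)-\J(\mu)].
\end{equation}
The bracket is non-negative, so \eqref{eq:gc} holds exactly for $\gamma$ in an interval $[0,\gamma_c]$. Since $\J_\star=T\lambda(1)<T\lambda(0)$, $\gamma_c$ is finite.

The Faber-Krahn inequality, applied to the ellipse $Q^{-1/2}K$, gives $\lambda(z)\geq\frac{j_0^2}4\sqrt{1-z^2}\geq\frac{j_0^2}4(1-z^2)$. On the other hand, $\log\frac1{2\pi}\int_0^{2\pi}e^{s\cos x}\dd x\leq s^2/4$, so the dual formula for entropy gives $H(\mu|\nu)\geq z_t^2$ for every $t$. Hence $\gamma_c\geq4/(j_0^2T)$.

If $\gamma<\gamma_c$, then $\I_\gamma(\mu)-\I_\gamma(\nu)\geq(1-\gamma/\gamma_c)H(\mu|\nu)$. So $\nu$ is the unique minimiser, and Theorem \ref{thm:LDP} gives the Gibbs principle.

By exchangeability, $T\mathcal C_N$ is the conditional mean of $\int_0^Tz_t^2\dd t$ evaluated at $\pi^N$, up to $O(1/N)$. If $\gamma_c<\gamma<\infty$, every minimiser of $\I_\gamma$ has $\J<T\lambda(0)$. The continuous function $\int_0^Tz_t^2\dd t$ is then positive on the compact set of minimisers, and Theorem \ref{thm:LDP} gives $\liminf_N\mathcal C_N>0$. If $\gamma=\infty$, Theorem \ref{thm:cond} shows that $\int_0^T(1-z_t)\dd t\to0$ in conditional mean, whence $\mathcal C_N\to1$. \qed

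\appendix

\section{Regular functionals}

\begin{definition}[Regular functions]\label{def:reg}
A function $F(t,z,\mu)$ on $[0,T]\times(\R^d)^k\times\ps_1(\R^d)$ is \emph{regular} if the operators $\partial_t$, $\nabla_z$ and $D$ can be applied to it any number of times, and if $F$ and all the resulting functions are bounded and Lipschitz. Each application of $D$ adds a space variable, and $\ps_1(\R^d)$ carries the distance $W_1$.
\end{definition}

Examples are $\langle\mu,f\rangle$ and $f\star\mu(z)$, for $f\in C^\infty_b$. The class is stable under sums, products, composition with smooth functions, identification of two space variables, and integration of a space variable against $\mu$. The link with particle systems is the formula
\[ \nabla_{x^i}\big[F(\pi(\vec x))\big]=N^{-1}DF(\pi(\vec x),x^i). \]

\section{Entropy and drifts}\label{app:ent}

Consider a SDE with Lipschitz coefficients and diffusion coefficient $\sigma$, and let $\P_x$ be the law of its solution started at $x$. Let $X$ solve this SDE with an additional drift $\sigma z$, where $z$ is progressive and $\int_0^T|z|^2\dd t<\infty$ a.s. For every measurable $F\geq0$,
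\begin{equation}\label{eq:girs}
\E\Big[F(X)\,e^{-\int_0^Tz\cdot\dd B-\frac12\int_0^T|z|^2\dd t}\,\Big|\,\mathcal F_0\Big]\leq\langle\P_{X_0},F\rangle.
\end{equation}
Indeed, if the drift is switched off when $\int_0^t|z|^2\dd s$ reaches $n$, Girsanov's theorem gives equality. Fatou's lemma concludes.

We next recall a dual description of $\I$, following \cite{DG87,Leo12}. Let $L^\mu_t:=b_t(\cdot,\mu_t)\cdot\nabla+\frac12a_t:\nabla^2$. Take $g\in C^\infty_b(\R^d)$ and finitely many $(s_l,t_l,f_l,\alpha_l)$, where $s_l<t_l$, $f_l\in C^\infty_b(\R^d)$, and $\alpha_l$ is a bounded continuous function of $(x_t)_{t\leq s_l}$. We set
\begin{gather*}
M(x,\mu):=\sum_l\alpha_l(x)\bigg[f_l(x_{t_l})-f_l(x_{s_l})-\int_{s_l}^{t_l}L^\mu_tf_l(x_t)\dd t\bigg],\qquad p_t:=\sum_l\alpha_l(x)\one_{[s_l,t_l)}(t)\nabla f_l,\\
\Phi(x,\mu):=g(x_0)-\log\langle\nu_0,e^g\rangle+M(x,\mu)-\frac12\int_0^T|\sigma_t^\top p_t|^2(x_t)\dd t.
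\end{gather*}
We call $\Phi$ a \emph{test function}. The map $\mu\mapsto\langle\mu,\Phi(\cdot,\mu)\rangle$ is continuous on $\ps_1(E)$.

\begin{lemma}[Representation of $\I$]\label{lem:ent}
For $\mu\in\ps_1(E)$, we have $\I(\mu)=\sup_\Phi\langle\mu,\Phi(\cdot,\mu)\rangle$. If $\mu$ is the law of a weak solution to $\dd X_t=[b_t(X_t,\mu_t)+\sigma_t(X_t)u_t]\dd t+\sigma_t(X_t)\dd B_t$, then
\begin{equation}\label{eq:foll}
\I(\mu)\leq H(\mu_0|\nu_0)+\frac12\E\int_0^T|u_t|^2\dd t.
\end{equation}
If $\I(\mu)<\infty$, there exists such a solution for which equality holds.
\end{lemma}

\begin{proof}
By \eqref{eq:girs} and Jensen's inequality, $\langle\mu,F\rangle-\log\langle\nu^\mu,e^F\rangle$ is at most the r.h.s.\ of \eqref{eq:foll}, for every bounded $F$. This proves \eqref{eq:foll}.

Since $\langle\nu^\mu,e^{\Phi(\cdot,\mu)}\rangle=1$, the supremum over test functions is at most $\I(\mu)$. Suppose that it is finite. Optimising over $g$, it equals $H(\mu_0|\nu_0)+s$, where $s$ is the supremum of the remaining terms. By scaling,
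\[ |\langle\mu,M(\cdot,\mu)\rangle|\leq\sqrt{2s}\,\|\sigma^\top p\|_{L^2(\mu\otimes\dd t)}. \]
The Riesz theorem provides a progressive $u$ such that $\|u\|^2_{L^2(\mu\otimes\dd t)}\leq2s$ and $\langle\mu,M(\cdot,\mu)\rangle=\E_\mu\int_0^Tu_t\cdot\sigma_t^\top p_t\,\dd t$, for all $M$. This means that $\mu$ solves the martingale problem with drift $b+\sigma u$. By \eqref{eq:foll}, $\I(\mu)\leq H(\mu_0|\nu_0)+s$, so all the inequalities are equalities.
\end{proof}

\end{document}
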